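# Optimal Rellich and Hardy–Rellich inequalities on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. H. Nguyen proved sharp Rellich inequalities of all orders for the radial Laplacian of a Cartan–Hadamard manifold. We strengthen them to inequalities that hold for both the radial and the full Laplacian, with a subcritical weight that is sharp both at the pole and at infinity. We then determine, for all $n\ge3$, all $p>1$ and all power weights, the best constant in the inequality between $\Delta u$ and the full gradient that is valid on every Cartan–Hadamard $n$-manifold. It is not always the Euclidean constant. In the classical $L^2$ case it is $4(n-4)$ instead of $n^2/4$ for $n=5,6,7$, and for $p>2$ it is zero. We also find the exact range of weights in Nguyen's comparison of the two Laplacians on hyperbolic space.

## 1. Introduction

Throughout, $M$ is a Cartan–Hadamard manifold of dimension $n\ge 2$ with sectional curvature $K\le-\kappa^2$, where $\kappa\ge0$. Fix $o\in M$ and put $\rho=d(o,\cdot)$, $B_R=\{\rho<R\}$ and $M^*=M\setminus\{o\}$. Functions are real valued, $1<p<\infty$ and $p'=p/(p-1)$. The radial derivative and the radial Laplacian are
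$$\partial_\rho u=\langle\nabla u,\nabla\rho\rangle,\qquad \Delta_\rho u=\operatorname{div}(\partial_\rho u\,\nabla\rho)=\partial_\rho^2u+(\Delta\rho)\,\partial_\rho u .$$
Let $L$ be either $\Delta$ or $\Delta_\rho$, and set $T_{2l}=L^l$ and $T_{2l+1}=\partial_\rho L^l$.

Given an order $k\ge1$ and $\beta\in\mathbb R$, put
$$a=\frac{n-kp-\beta}{p},\qquad 
(\alpha_j,\gamma_j)=\begin{cases}(a+j,\ 1/p),& j\text{ even},\\ (n-1-a-j,\ 1/p'),& j\text{ odd}.\end{cases}$$
Call $\beta$ *admissible* if $a\ge0$ and $\alpha_1,\dots,\alpha_{k-1}>0$. Explicitly, $\beta\le n-kp$, together with $\beta>-n(p-1)$ for even $k$ and $\beta>n-(n+1)p$ for odd $k\ge3$. The case $a=0$ is called critical.

### Known results

**Rellich inequalities.** Let $q_0=3(n-1)\kappa^2\rho^2/(\pi^2+\kappa^2\rho^2)$ and $\ell=\log(1/\rho)$. The main results of Nguyen [N, Theorems 4.5 and 4.6] state, for $L=\Delta_\rho$, $p<n/k$ and admissible $\beta$, that
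$$\int_M\frac{|T_ku|^p}{\rho^\beta}\ge(\alpha_0\cdots\alpha_{k-1})^p\int_M\Big(1+\frac{q_0}{a}\Big)\frac{|u|^p}{\rho^{kp+\beta}}\qquad(a>0),\tag{1}$$
$$\int_{B_1}\frac{|T_ku|^p}{\rho^{n-kp}}\ge\Big(\frac{\alpha_1\cdots\alpha_{k-1}}{p'}\Big)^p\int_{B_1}(1+p'q_0\ell)\frac{|u|^p}{\rho^n\ell^p}\qquad(a=0).\tag{2}$$

For the full Laplacian, subcritical inequalities with the leading constant of (1) are proved in [YSK, FKK]. Farkas, Kajántó and Kristály [FKK] also prove, as separate inequalities, the sharp higher-order $L^p$ spectral gap estimates. Finer remainders are known for $k=1$, and for $p=2$ on hyperbolic space and model manifolds [KKPZ, BGG, BGR, K]. We do not claim to improve those special cases.

**Hardy–Rellich inequalities.** The key step in [N] is its Theorem 4.2:
$$\int_M\frac{|\Delta_\rho u|^p}{\rho^\beta}\ge\Big(\frac{n(p-1)+\beta}{p}\Big)^p\int_M\frac{|\partial_\rho u|^p}{\rho^{p+\beta}}.\tag{3}$$
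Much less is known with $\Delta$ and $\nabla$ in place of the radial operators. The inequality
$$\int|\Delta u|^2\ge\frac{n^2}{4}\int\frac{|\nabla u|^2}{\rho^2}\tag{4}$$
holds on $\mathbb R^n$ for $n\ge5$ [TZ]. On general Cartan–Hadamard manifolds it is known for $n\ge9$ [KR] and for $n\ge8$ [FKK]. This leaves $n=5,6,7$ open. The lack of a method for $p\ne2$ is pointed out in [FKK, Remark 3.2].

**Comparison of the two Laplacians.** By [N, Theorem 5.2], on $\mathbb H^n$ with $n\ge3$ and $-2<\beta\le n-4$,
$$\int_{\mathbb H^n}\frac{|\Delta_\rho u|^2}{\rho^\beta}\le\int_{\mathbb H^n}\frac{|\Delta u|^2}{\rho^\beta}.\tag{5}$$

### New results

Let $q(r)=(n-1)(\kappa r\coth\kappa r-1)$, with $q=0$ if $\kappa=0$. For admissible $\beta$ define
$$m=\min(1,\alpha_1,\dots,\alpha_{k-1}),\qquad N=\frac{8k^2p'^2}{m},\qquad \tilde q=\frac{q^2}{q+N},\qquad \Theta=\prod_{j=1}^{k-1}(\alpha_j+\gamma_j\tilde q).$$

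**Theorem A.** *Let $\beta$ be admissible and let $L$ be $\Delta$ or $\Delta_\rho$.*

*(i) If $a>0$, then for all $u\in C_c^\infty(M)$,*
$$\int_M\frac{|T_ku|^p}{\rho^\beta}\ge\int_M V(\rho)^p\,\frac{|u|^p}{\rho^\beta},\qquad V(r)=r^{-k}\Big(a+\frac qp\Big)\Theta .\tag{6}$$

*(ii) If $a=0$, then for all $u\in C_c^\infty(B_1)$,*
$$\int_{B_1}\frac{|T_ku|^p}{\rho^{n-kp}}\ge\int_{B_1}\Big(\frac{\Theta}{p'}\Big)^p(1+p'q\ell)\frac{|u|^p}{\rho^n\ell^p}.$$

*(iii) On every $M$, the leading constants, obtained by replacing $q$ by $0$, cannot be increased. If $\kappa>0$ and $a>0$, then*
$$\lim_{r\to\infty}V(r)=\Lambda:=((n-1)\kappa)^k\gamma_0\cdots\gamma_{k-1}.$$
*In constant curvature $-\kappa^2$, inequality (6) fails for every $V\ge0$ with $\liminf_{r\to\infty}V(r)>\Lambda$.*

We have $q\ge q_0$ (see [N, proof of Theorem 3.2]) and $(a+q/p)^p\ge a^p(1+q/a)$. So Theorem A contains (1) and (2), and extends both to the full Laplacian. For $\kappa>0$, the bounded gain $1+q_0/a$ in (1) becomes a gain of order $\rho^{kp}$ with the optimal coefficient. The number $N$ is not optimized.

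Our principal result settles the full-operator version of (3). Take $k=2$ and write
$$a=\frac{n-2p-\beta}{p},\qquad b=n-2-a=\frac{n(p-1)+\beta}{p},\qquad \sigma=b-(p-1)a=\beta+2(p-1).$$
Let $H(M,o)$ be the largest $H\ge0$ such that
$$\int_M\frac{|\Delta u|^p}{\rho^\beta}\ge H^p\int_M\frac{|\nabla u|^p}{\rho^{p+\beta}}\qquad\text{for all }u\in C_c^\infty(M^*).\tag{7}$$
Let $H_*$ be the infimum of $H(M,o)$ over all pointed Cartan–Hadamard $n$-manifolds.

**Theorem B.** *For all $n\ge3$, $1<p<\infty$ and $\beta\in\mathbb R$,*
$$H_*=\begin{cases}
b,& p\le2\ \text{ and }\ 0<b\le2(p-1)a,\\[2pt]
2\sqrt{(p-1)a\sigma},& p\le2\ \text{ and }\ 0<2(p-1)a<b,\\[2pt]
0,&\text{otherwise.}
\end{cases}$$
*In the first two cases, (7) holds with $H=H_*$ for all $u\in C_c^\infty(M)$. Moreover:*

1. *In the first case, $H(M,o)=b$ for every $(M,o)$.*
2. *In the second case, $H_*<b$. The infimum is attained, for every pole, by the metric $dt^2+(1+t^2)g_\mu$, where $g_\mu$ is the $(n-1)$-dimensional hyperbolic metric of curvature $-\mu^2$ and*
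$$\mu=\frac{p}{n-2}\sqrt{\frac{a\,(b-2(p-1)a)}{p-1}}.$$
3. *There is a single $n$-manifold with $-2\le K\le0$ on which $H(M,o)=0$ for all $p>2$ and all $\beta$.*
4. *The value of $H_*$ is unchanged if one allows only manifolds with $K\le-1$.*

For $\beta=0$ and $1<p\le2$, the theorem gives
$$H_*=\frac{n(p-1)}p\quad(n\ge4p),\qquad H_*=2(p-1)\sqrt{\frac{2(n-2p)}{p}}\quad(2p<n<4p).$$
In particular, **(4) fails on some Cartan–Hadamard manifold in each of the dimensions $5,6,7$.** The optimal constants are $4,\,8,\,12$, in place of $25/4,\,9,\,49/4$.

**Theorem C.** *Let $n\ge3$. Inequality (5) holds for all $u\in C_c^\infty(\mathbb H^n\setminus\{o\})$ if and only if*
$$|\beta+2|\le\sqrt{(n-1)^2+1}\quad\text{when }n\ge4,\qquad -2-\sqrt5\le\beta\le0\quad\text{when }n=3.$$
*In this range it holds for all $u\in C_c^\infty(\mathbb H^n)$.*

## 2. Preliminaries

Write
$$\|f\|_s=\Big(\int_M|\rho^sf|^p\rho^{-n}\,dV\Big)^{1/p},$$
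so that $\int|T_ku|^p\rho^{-\beta}=\|T_ku\|_{a+k}^p$. Let $A(r)=(\kappa^{-1}\sinh\kappa r)^{n-1}$, or $A(r)=r^{n-1}$ if $\kappa=0$. The standard comparison theorems give
$$\Delta\rho\ge \frac{A'}{A}(\rho)=\frac{n-1+q(\rho)}{\rho},\qquad \nabla^2(\rho^2)\ge2g.\tag{8}$$
Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$.

In normal coordinates at $o$, write $x=e^t\vartheta$ with $t\le0$ and $\vartheta\in S^{n-1}$. Then $\rho\partial_\rho=\partial_t$, $\rho^{-n}dV=(1+O(e^t))\,dt\,d\vartheta$, and
$$\rho^2L=\partial_t^2+(n-2)\partial_t+\tau\Delta_{S^{n-1}}+e^tP.\tag{9}$$
Here $\tau=1$ for $L=\Delta$ and $\tau=0$ for $L=\Delta_\rho$. The operator $P$ has order at most two, and its coefficients are bounded together with all their derivatives.

**Removing the pole.** Suppose $a\ge0$ and $u\in C_c^\infty(M)$. Put $\eta_S=\eta(\ell/S)$. By (9), the function $\rho^k\big(T_k(\eta_Su)-\eta_ST_ku\big)$ is $O(1/S)$ and is supported in $-2S\le t\le-S$. Hence
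$$\|T_k(\eta_Su)\|_{a+k}\le\|T_ku\|_{a+k}+O(S^{1/p-1}).$$
Also, $\eta_Su=u$ on any given compact subset of $M^*$ once $S$ is large. By Fatou's lemma, it suffices to prove the inequalities of Theorems A and B for $u\in C_c^\infty(M^*)$.

**Test functions at the pole.** Let $0\ne\chi\in C_c^\infty(0,\infty)$ and $u_S=e^{-at}\chi(-t/S)$. By (9),
$$\rho^{a+k}T_ku_S=\prod_{j=0}^{k-1}\big(\partial_t-(-1)^j\alpha_j\big)\,\chi(-t/S)+O(e^t)$$
on the support of $u_S$. For admissible $\beta$ with $a>0$, letting $S\to\infty$ gives
$$\frac{\|T_ku_S\|_{a+k}}{\|u_S\|_a}\to\alpha_0\cdots\alpha_{k-1},\qquad \frac{\|\nabla u_S\|_{a+1}}{\|u_S\|_a}\to a.\tag{10}$$
For $a=0$ it gives
$$\frac{\|T_ku_S\|_k}{\|u_S/\ell\|_0}\to\alpha_1\cdots\alpha_{k-1}\,\frac{\|\chi'\|_{L^p}}{\|\chi(s)/s\|_{L^p}}.\tag{11}$$
The infimum of the last quotient over $\chi$ is $1/p'$, by the sharp one-dimensional Hardy inequality.

## 3. Proof of Theorem A

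### 3.1. A comparison principle for spherical means

Fix $R<\infty$ and define
$$\mathcal Mu(r)=\Big(\frac1{A(r)}\int_{\{\rho=r\}}|u|^p\Big)^{1/p},\qquad \mathcal IF(r)=\int_r^RF\,ds,\qquad \mathcal JF(r)=\frac1{A(r)}\int_0^rFA\,ds.$$
Both $\mathcal I$ and $\mathcal J$ are order preserving and map $C[0,R]$ to itself. The following lemma reduces the problem to one variable. Its proof combines a Kato-type convexity inequality with the idea of the Schur test.

**Lemma 1.** *For $u\in C_c^\infty(B_R\setminus\{o\})$, pointwise on $(0,R)$,*
$$\mathcal Mu\le\mathcal I\,\mathcal M(\partial_\rho u),\qquad \mathcal Mu\le\mathcal I\mathcal J\,\mathcal M(Lu).$$

*Proof.* Write $dV=A(r)J(r,\vartheta)\,dr\,d\vartheta$. By (8), $J$ is nondecreasing in $r$. Thus
$$|u(r,\vartheta)|\,J(r,\vartheta)^{1/p}\le\int_r^R|\partial_\rho u(s,\vartheta)|\,J(s,\vartheta)^{1/p}\,ds,$$
and Minkowski's inequality gives the first assertion.

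Put $\mathcal G=\mathcal I\mathcal J$. This operator is symmetric with respect to $A\,dr$, with kernel $\int_{\max(r,s)}^RA^{-1}$. If $0\le f\in C[0,R]$, then $\mathcal Gf$ is nonnegative, nonincreasing and $C^2$ on $(0,R)$. Hence, by (8),
$$-L\big[(\mathcal Gf)(\rho)\big]\ge-(\mathcal Gf)''-\frac{A'}A(\mathcal Gf)'=f(\rho).\tag{12}$$

Take $F=\mathcal M(Lu)$, $f=F+\varepsilon$ with $\varepsilon>0$, $\phi=\mathcal Gf>0$ and $v=u/\phi(\rho)$. Let $\Phi(s)=(s^2+\delta^2)^{p/2}-\delta^p$ and $h=\phi\,\Phi(v)$. Then $h\ge0$ is $C^2$ with compact support in $B_R\setminus\{o\}$. The chain rule gives
$$Lh=\Phi'(v)Lu-\big(v\Phi'(v)-\Phi(v)\big)L\phi+\phi\,\Phi''(v)\,\Gamma(v),$$
where $\Gamma(v)=|\nabla v|^2$ if $L=\Delta$ and $\Gamma(v)=(\partial_\rho v)^2$ if $L=\Delta_\rho$. Since $\Phi$ is convex and $\Phi(0)=0$, we have $v\Phi'(v)-\Phi(v)\ge0$. So (12) yields
$$-Lh\le|\Phi'(v)||Lu|-\big(v\Phi'(v)-\Phi(v)\big)f .$$

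Let $0\le\zeta\in C_c(0,R)$ and $\psi=\mathcal G\zeta$. By (12) and the symmetry of $L$,
$$\int_M h\zeta\le\int_M h(-L\psi)=\int_M\psi(-Lh).$$
Letting $\delta\to0$ and using Young's inequality, we get
$$\int_M|u|^p\phi^{1-p}\zeta\le\int_M\psi\big(p|v|^{p-1}|Lu|-(p-1)|v|^pf\big)\le\int_M\psi\,|Lu|^pf^{1-p}.$$
In polar coordinates this gives
$$\int_0^R(\mathcal Mu)^p\phi^{1-p}\zeta A\,dr\le\int_0^R\psi F^pf^{1-p}A\,dr\le\int_0^R(\mathcal G\zeta)fA\,dr=\int_0^R\zeta\phi A\,dr.$$
As $\zeta$ is arbitrary, $\mathcal Mu\le\phi$. Now let $\varepsilon\to0$. ∎

### 3.2. The weights

Put $\theta_0=a+q/p$ and $\theta_j=\alpha_j+\gamma_j\tilde q$ for $1\le j\le k-1$.

**Lemma 2.** *Each $\theta_j$ is nondecreasing, and $p\,r\Theta'/\Theta\le(p-1)(q-\tilde q)$.*

*Proof.* The expansion $x\coth x-1=\sum_{i\ge1}2x^2/(x^2+\pi^2i^2)$ shows that $0\le rq'\le2q$. Therefore $0\le r\tilde q'\le4\tilde q$. This proves the monotonicity. It also gives $r\theta_j'/\theta_j\le4\tilde q/(m+\tilde q)$ for $j\ge1$. With $Q=4kp'$, we obtain
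$$p\,\frac{r\Theta'}{\Theta}\le(p-1)\frac{Qq^2}{m(q+N)+q^2}.$$
Since $q-\tilde q=Nq/(q+N)$, it suffices to show that $Qq(q+N)\le N(mN+q^2)$. We have $N=Q^2/(2m)\ge2Q$. Hence
$$Qq^2\le \tfrac12Nq^2,\qquad QqN\le\tfrac12N(q^2+Q^2)=\tfrac12Nq^2+mN^2 .$$
Adding these two inequalities finishes the proof. ∎

### 3.3. Proof of (i) and (ii)

Let $u\in C_c^\infty(B_R\setminus\{o\})$, with $R=1$ in the critical case. Put $F_k=\mathcal M(T_ku)$. For $j=k-1,\dots,0$, define $F_j=\mathcal IF_{j+1}$ if $j$ is even and $F_j=\mathcal JF_{j+1}$ if $j$ is odd. These functions are bounded and nonnegative. Iterating Lemma 1 gives $\mathcal Mu\le F_0$.

Set
$$\omega_j=\prod_{i=j}^{k-1}\theta_i^p\quad(\omega_k=1),\qquad d\nu_j=r^{p(a+j)-n}A\,dr,\qquad E_j=\int_0^RF_j^p\,\omega_j\,d\nu_j .$$
Thus $E_k=\|T_ku\|_{a+k}^p$. We claim that
$$E_j\le E_{j+1}\qquad\text{whenever }0\le j\le k-1\text{ and }a+j>0.\tag{13}$$

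For such $j$, $E_j$ is finite. Put $w=\theta_j^{p-1}\omega_{j+1}r^{p(a+j)+1-n}A$. Then $w(0+)=0$ and
$$\frac{rw'}{w}=p(a+j)+q+\lambda,\qquad \lambda:=r\big(\log(\theta_j^{p-1}\omega_{j+1})\big)'\ge0.$$

If $j$ is even, then $F_j'=-F_{j+1}$, so
$$r(wF_j^p)'\ge pw\big(\theta_jF_j^p-F_j^{p-1}rF_{j+1}\big).$$
The left side has integral zero against $dr/r$, because $F_j(R)=0$.

If $j$ is odd, then $rF_j'=rF_{j+1}-(n-1+q)F_j$. By Lemma 2, $\lambda\le(p-1)(q-\tilde q)$. So
$$-r(wF_j^p)'=w\big[(p\alpha_j+(p-1)q-\lambda)F_j^p-pF_j^{p-1}rF_{j+1}\big]\ge pw\big(\theta_jF_j^p-F_j^{p-1}rF_{j+1}\big).$$
The left side has integral $-w(R)F_j(R)^p\le0$ against $dr/r$.

In both cases, by Hölder's inequality,
$$E_j\le\int_0^R(\theta_jF_j)^{p-1}\,rF_{j+1}\,\omega_{j+1}\,d\nu_j\le E_j^{1/p'}E_{j+1}^{1/p}.$$
This proves (13). If $a>0$, we get $E_0\le E_k$. Together with $\mathcal Mu\le F_0$, this is (i).

If $a=0$, we still have $E_1\le E_k$. Take $w=\ell^{1-p}\omega_1r^{1-n}A$ and $f=F_0/\ell$. The function $F_0$ is bounded, and $F_0=O(\ell)$ as $r\to1$. Hence $wF_0^p$ vanishes at both endpoints and $\int f^p\omega_1\,d\nu_0<\infty$. We have $rw'/w\ge(p-1)/\ell+q$. Integrating $(wF_0^p)'$ and applying Young's inequality gives
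$$\int_0^1(p-1+q\ell)f^p\omega_1\,d\nu_0\le p\int_0^1f^{p-1}rF_1\,\omega_1\,d\nu_0\le\frac{p-1}{p'}\int_0^1f^p\omega_1\,d\nu_0+(p')^{p-1}E_1 .$$
Thus $\int_0^1(1+p'q\ell)f^p\omega_1\,d\nu_0\le(p')^pE_k$, which gives (ii).

### 3.4. Proof of (iii)

The leading constants are sharp by (10) and (11). For $\kappa>0$, both $q/r$ and $\tilde q/r$ tend to $c=(n-1)\kappa$, so $V\to\Lambda$.

In constant curvature $-\kappa^2$, take $u=e^{-c\rho/p}\chi((\rho-S^2)/S)$ with $0\ne\chi\in C_c^\infty(0,1)$. On radial functions, $L=\partial_\rho^2+c\coth(\kappa\rho)\,\partial_\rho$. Therefore
$$e^{c\rho/p}\,T_ku=\pm\Lambda\,\chi\big((\rho-S^2)/S\big)+O(1/S).$$
On $[S^2,S^2+S]$, the density $r^{-\beta}e^{-cr}A(r)$ is constant up to a factor $1+o(1)$. Hence $\int|T_ku|^p\rho^{-\beta}\big/\int|u|^p\rho^{-\beta}\to\Lambda^p$ as $S\to\infty$. The supports go to infinity, so the last assertion follows. ∎

## 4. Proof of Theorem B

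Inequality (7) reads $\|\Delta u\|_{a+2}\ge H\|\nabla u\|_{a+1}$. The quotient of these two norms is unchanged when the metric is multiplied by a constant. Note also that $\sigma=n-2-pa$.

### 4.1. The lower bound

Assume $p\le2$ and $a,b>0$. Let $u\in C_c^\infty(M^*)$ be normalized by
$$\|u\|_a^p=\int|u|^p\rho^{-\sigma-2}=1.$$
Put $D=\|\Delta u\|_{a+2}$, $G=\|\nabla u\|_{a+1}$, and
$$E=\int_{\{u\ne0\}}|u|^{p-2}|\nabla u|^2\rho^{-\sigma},\qquad I=-\int|u|^{p-2}u\,\partial_\rho u\;\rho^{-\sigma-1}.$$

Multiply $-\Delta u$ by $j_\varepsilon(u)\rho^{-\sigma}$, where $j_\varepsilon(s)=s(s^2+\varepsilon^2)^{(p-2)/2}$, and integrate by parts. We have $|j_\varepsilon(s)|\le|s|^{p-1}$, $j_\varepsilon'\ge0$, and $j'_\varepsilon(s)\to(p-1)|s|^{p-2}$ for $s\ne0$. Fatou's lemma, dominated convergence and Hölder's inequality give
$$(p-1)E+\sigma I\le\int|\Delta u||u|^{p-1}\rho^{-\sigma}\le D.\tag{14}$$

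Since $p\le2$ and $\nabla u=0$ almost everywhere on $\{u=0\}$, Hölder's inequality also gives
$$G^p=\int_{\{u\neq0\}}\big(|u|^{p-2}|\nabla u|^2\rho^{-\sigma}\big)^{p/2}\big(|u|^p\rho^{-\sigma-2}\big)^{1-p/2}\le E^{p/2}.\tag{15}$$
This is a weighted form of a classical device behind $L^p$ gradient estimates for $p\le 2$; compare [CD].

Finally, $I\le G$ by Hölder's inequality, while (8) gives
$$I=\frac1p\int|u|^p\operatorname{div}(\rho^{-\sigma-1}\nabla\rho)\ge\frac{n-2-\sigma}{p}=a.$$
Combining these with (14) and (15),
$$D\ge(p-1)G^2+\sigma I,\qquad a\le I\le G.$$

If $\sigma\le0$, we use $I\le G$ and obtain
$$D/G\ge(p-1)G+\sigma\ge(p-1)a+\sigma=b.$$
If $\sigma>0$, we use $I\ge a$ and obtain
$$\frac DG\ge\min_{x\ge a}\Big((p-1)x+\frac{a\sigma}{x}\Big).\tag{16}$$
When $\sigma\le(p-1)a$, that is, when $b\le2(p-1)a$, the minimum is at $x=a$ and equals $b$. Otherwise it is at $x=\sqrt{a\sigma/(p-1)}>a$ and equals $2\sqrt{(p-1)a\sigma}<b$.

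This proves the lower bounds. By (10), $H(M,o)\le b$ on every $M$ whenever $a,b>0$. So the first case and assertion 1 are proved.

### 4.2. The extremal manifolds

Fix $\xi>0$ and put $\mu=p\xi/(n-2)$. Let $Z=\mathbb R\times\mathbb R^{n-2}$ carry the hyperbolic metric $g_\mu=ds^2+e^{2\mu s}|dy|^2$. Define
$$M_\mu=\mathbb R\times Z,\qquad g=dt^2+f(t)^2g_\mu,\qquad f(t)=\sqrt{1+t^2}.$$
This manifold is complete and simply connected. By the warped product formulas [BO], its sectional curvatures are convex combinations of $-f''/f$ and $-(\mu^2+f'^2)/f^2$. Both are negative, so $M_\mu$ is a Cartan–Hadamard manifold.

**Lemma 3.** *For every $o\in M_\mu$ and every $\beta\in\mathbb R$,*
$$H(M_\mu,o)\le\frac{|ab+(p-1)\xi^2|}{\sqrt{a^2+\xi^2}}.\tag{17}$$

*Proof.* Write $o=(t_0,z_0)$. Then
$$|t-t_0|\le\rho(t,z)\le|t-t_0|+f(t_0)\,d_Z(z,z_0).$$
Fix a nonzero $v\in C_c^\infty((0,\infty)\times Z)$ and put $u_R(t,z)=v(t/R,z)$. For large $R$, this function vanishes near $o$. In the variable $r=t/R$,
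$$R^{-2}g=dr^2+(R^{-2}+r^2)g_\mu .$$
On the support of $v$, this metric converges smoothly to the cone metric $g_C=dr^2+r^2g_\mu$ as $R\to\infty$, and $\rho/R\to r$ uniformly. By scale invariance,
$$H(M_\mu,o)^p\le\frac{\int|r^{a+2}\Delta_Cv|^p\,r^{-n}dV_C}{\int|r^{a+1}\nabla_Cv|^p\,r^{-n}dV_C}.\tag{18}$$

Since $(n-2)\mu=p\xi$, we have $r^{-n}dV_C=e^{p\xi s}\,\frac{dr}r\,ds\,dy$ and
$$\Delta_C=\partial_r^2+\frac{n-1}r\partial_r+\frac1{r^2}\big(\partial_s^2+p\xi\,\partial_s+e^{-2\mu s}\Delta_y\big).$$
Choose nonzero, nonnegative $\chi\in C_c^\infty(1,2)$ and $\zeta\in C_c^\infty(\mathbb R^{n-2})$, and take
$$v=r^{-a}e^{-\xi s}X,\qquad X=\chi\Big(\frac{\log r}S\Big)\,\chi\Big(\frac sS\Big)\,\zeta(y).$$
On the support of $X$ we have $e^{-\mu s}\le e^{-\mu S}$. Hence, uniformly as $S\to\infty$,
$$r^{a+2}e^{\xi s}\Delta_Cv=-\big(ab+(p-1)\xi^2\big)X+O(1/S),$$
$$r^{a+1}e^{\xi s}|\nabla_Cv|=\sqrt{a^2+\xi^2}\,X+O(1/S).$$
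With respect to $\frac{dr}r\,ds\,dy$, the support of $X$ has measure $O(S^2)$, and $\int X^p$ is a positive constant times $S^2$. Letting $S\to\infty$ in (18) proves (17). ∎

With $x=\sqrt{a^2+\xi^2}$, the right side of (17) equals $|(p-1)x+a\sigma/x|$, which matches (16). In the second case of the theorem, choose
$$\xi^2=\frac{a\sigma}{p-1}-a^2=\frac{a\,(b-2(p-1)a)}{p-1}>0.$$
This gives $H(M_\mu,o)=2\sqrt{(p-1)a\sigma}$ and proves assertion 2.

Since $a+b=n-2>0$, the remaining parameters with $p\le2$ are those with $ab\le0$. If $ab<0$, the right side of (17) vanishes for $\xi^2=-ab/(p-1)$. If $ab=0$, it tends to $0$ as $\xi\to0$. So $H_*=0$ in both situations.

### 4.3. Failure for $p>2$

The example is motivated by the known obstruction that wide cones present to $L^p$ gradient bounds for $p>2$ [Li].

Let $\Sigma=(\mathbb R^2,e^{|x|^2}|dx|^2)$. This surface is complete and has curvature $-2e^{-|x|^2}$. Thus $M=\Sigma\times\mathbb R^{n-2}$ is a Cartan–Hadamard manifold with $-2\le K\le0$. Let $o$ be the origin. Fix $0\ne\zeta\in C_c^\infty(\{1<|y|<2\})$, and for large $R$ put
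$$u_R(x,y)=x_1\,\eta\big(e^{|x|^2}/R^2\big)\,\zeta(y/R).$$

The disc $\{e^{|x|^2}\le2R^2\}\subset\Sigma$ has area $\pi(2R^2-1)$, and $|x|\le C\sqrt{\log R}$ on it. Its intrinsic radius is at most $CR$, because $\int_0^re^{s^2/2}ds\le Ce^{r^2/2}$. So the support of $u_R$ has volume at most $CR^n$, and $R\le\rho\le CR$ there.

The function $x_1$ is harmonic for $\Delta_\Sigma=e^{-|x|^2}\Delta_{\mathbb R^2}$. Derivatives fall on $\eta$ only where $R^2\le e^{|x|^2}\le2R^2$. Consequently
$$|\Delta u_R|\le CR^{-2}(\log R)^{3/2}.$$
For $|x|\le1$ we have $|\nabla u_R|\ge e^{-1/2}|\zeta(y/R)|$, so $\int|\nabla u_R|^p\ge cR^{n-2}$. Therefore
$$H(M,o)^p\le CR^p\,\frac{R^{n-2p}(\log R)^{3p/2}}{R^{n-2}}=CR^{2-p}(\log R)^{3p/2}.$$
For $p>2$ this tends to $0$ as $R\to\infty$. This proves assertion 3 and completes the formula for $H_*$.

### 4.4. Uniformly negative curvature

Given any $(M,g,o)$, put $w=1-\varepsilon\rho^2$ and $g_\varepsilon=w^{-2}g$ on the ball $\{w>0\}$. The $g_\varepsilon$-distance from $o$ is $\int_0^\rho(1-\varepsilon s^2)^{-1}ds$. This function is proper, so $g_\varepsilon$ is complete. The ball is simply connected.

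For a $g$-orthonormal pair $e_1,e_2$, the conformal change formula and (8) give
$$K_\varepsilon=w^2K+w\sum_{i=1}^2\nabla^2w(e_i,e_i)-|\nabla w|^2\le-4\varepsilon w-4\varepsilon^2\rho^2=-4\varepsilon .$$
So $4\varepsilon g_\varepsilon$ is a Cartan–Hadamard metric with curvature at most $-1$.

For a fixed nonzero $u\in C_c^\infty(M^*)$, the quotient $\|\Delta u\|_{a+2}/\|\nabla u\|_{a+1}$ is the same for $4\varepsilon g_\varepsilon$ and $g_\varepsilon$. It converges to the quotient for $g$ as $\varepsilon\to0$. This proves assertion 4. ∎

### 4.5. Higher orders

**Corollary.** *Let $L=\Delta$, $1<p\le2$ and $k\ge2$. Let $\beta$ be admissible for the order $k$, with $\alpha_1\le2(p-1)\alpha_0$. Then for all $u\in C_c^\infty(M)$,*
$$\int_M\frac{|T_ku|^p}{\rho^\beta}\ge(\alpha_1\cdots\alpha_{k-1})^p\int_M\frac{|\nabla u|^p}{\rho^{(k-1)p+\beta}},$$
*and the constant is sharp on every $M$.*

*Proof.* If $k\ge3$, Theorem A of order $k-2$, applied to $\Delta u$, gives $\|T_ku\|_{a+k}\ge\alpha_2\cdots\alpha_{k-1}\|\Delta u\|_{a+2}$. Theorem B, with exponent $\beta+(k-2)p$, gives $\|\Delta u\|_{a+2}\ge\alpha_1\|\nabla u\|_{a+1}$. Sharpness follows from (10). ∎

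## 5. Proof of Theorem C

As in [N], expand $u$ in spherical harmonics. Both sides of (5) split into sums over the modes. It therefore suffices to consider $u=f(\rho)Y$, where $f\in C_c^\infty(0,\infty)$, $\|Y\|_{L^2(S^{n-1})}=1$ and $-\Delta_{S^{n-1}}Y=\lambda Y$. For $\lambda=0$ the two sides agree, so assume $\lambda\ge n-1$.

Write $s=\sinh\rho$ and $h=\rho^{-\beta}s^{-2}$. Since $\Delta u=(\Delta f-\lambda s^{-2}f)Y$, the right side of (5) minus the left side equals
$$\lambda\int_0^\infty h\Big(\frac{\lambda f^2}{s^2}-2f\Delta f\Big)s^{n-1}d\rho=2\lambda\int_0^\infty\Big(hf'^2+h'ff'+\frac{\lambda hf^2}{2s^2}\Big)s^{n-1}d\rho.\tag{19}$$
Put $v=h^{1/2}f$ and $z=s^{(n-1)/2}v$. Then
$$hf'^2+h'ff'=v'^2-\Big(\coth\rho+\frac\beta{2\rho}\Big)^2v^2,$$
$$\int_0^\infty v'^2s^{n-1}d\rho=\int_0^\infty\Big[z'^2+\Big(\frac{(n-1)^2}4+\frac{(n-1)(n-3)}{4s^2}\Big)z^2\Big]d\rho.$$
Hence (19) equals $2\lambda\,\mathcal Q(z)+\lambda(\lambda-n+1)\int_0^\infty z^2s^{-2}d\rho$, where
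$$\mathcal Q(z)=\int_0^\infty\Big(z'^2-\frac{z^2}{4\rho^2}+\frac{P(\rho\coth\rho)}{4\rho^2}z^2\Big)d\rho,\qquad P(c)=1+(n-1)^2c^2-(2c+\beta)^2.$$
The eigenvalue $\lambda=n-1$ occurs. So (5) holds if and only if $\mathcal Q\ge0$ on $C_c^\infty(0,\infty)$.

*Necessity.* Take $z=\chi(\rho/S)$ with $\chi\in C_c^\infty(0,\infty)$. Letting $S\to0$ and using the sharpness of Hardy's constant $1/4$, we get $P(1)\ge0$. This is the condition $|\beta+2|\le\sqrt{(n-1)^2+1}$. If $n=3$, then $P(c)=1-\beta^2-4\beta c$, and $\mathcal Q(z)\to-\beta\int_0^\infty\chi(t)^2\,dt/t$ as $S\to\infty$. This forces $\beta\le0$.

*Sufficiency.* In the stated range, $P$ is convex, $P(1)\ge0$, and
$$P'(1)=2(n-1)^2-4(\beta+2)\ge0.$$
For $n=3$, the last inequality is $\beta\le0$. For $n\ge4$, it follows from $(n-1)^2\ge2\sqrt{(n-1)^2+1}$. Thus $P\ge0$ on $[1,\infty)$. Since $\rho\coth\rho\ge1$, Hardy's inequality gives $\mathcal Q\ge0$.

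Finally, let $u\in C_c^\infty(\mathbb H^n)$. Throughout the stated range, $\beta<n-2$. The radial part of $u$ contributes the same finite amount to both sides of (5). We may therefore subtract it and assume $u(o)=0$. Multiplying $u$ by $1-\eta(\rho/\varepsilon)$ then changes $\Delta u$ by $O(1/\varepsilon)$, and only on $B_{2\varepsilon}$. The squared weighted norm of this error is $O(\varepsilon^{n-2-\beta})$, which tends to $0$. Fatou's lemma completes the proof. ∎

## References

[BGG] E. Berchio, D. Ganguly, G. Grillo, *Sharp Poincaré–Hardy and Poincaré–Rellich inequalities on the hyperbolic space*, arXiv:1507.02550.

[BGR] E. Berchio, D. Ganguly, P. Roychowdhury, *On some strong Poincaré inequalities on Riemannian models and their improvements*, arXiv:2003.01434.

[BO] R. L. Bishop, B. O'Neill, *Manifolds of negative curvature*, Trans. Amer. Math. Soc. 145 (1969).

[CD] T. Coulhon, X. T. Duong, *Riesz transform and related inequalities on noncompact Riemannian manifolds*, Comm. Pure Appl. Math. 56 (2003).

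[FKK] C. Farkas, S. Kajántó, A. Kristály, *Sharp spectral gap estimates for higher-order operators on Cartan–Hadamard manifolds*, arXiv:2307.02911.

[K] S. Kajántó, *Rellich inequalities via Riccati pairs on model space forms*, arXiv:2307.10906.

[KKPZ] S. Kajántó, A. Kristály, I. R. Peter, W. Zhao, *A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities*, arXiv:2303.09965.

[KR] A. Kristály, D. Repovš, *Quantitative Rellich inequalities on Finsler–Hadamard manifolds*, arXiv:1312.6699.

[Li] H.-Q. Li, *La transformation de Riesz sur les variétés coniques*, J. Funct. Anal. 168 (1999).

[N] V. H. Nguyen, *Sharp Hardy and Rellich type inequalities on Cartan–Hadamard manifolds and their improvements*, arXiv:1708.09306.

[TZ] A. Tertikas, N. B. Zographopoulos, *Best constants in the Hardy–Rellich inequalities and related improvements*, Adv. Math. 209 (2007).

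[YSK] Q. Yang, D. Su, Y. Kong, *Hardy inequalities on Riemannian manifolds with negative curvature*, Commun. Contemp. Math. 16 (2014).
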